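# Extensions of T: Simulation and Non-Effective Uniform Interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We simulate every polymodal tense logic by a unimodal extension of the reflexive logic $\mathsf T$. The simulation preserves and reflects decidability, Craig interpolation and uniform interpolation, and it preserves finite axiomatizability. It follows that continuum many normal extensions of $\mathsf T$ have uniform interpolation, and that Craig and uniform interpolation are undecidable above $\mathsf T$. Both results contrast with Maksimova's theorems for $\mathsf{S4}$. We also construct a finitely axiomatizable, decidable extension of $\mathsf T$ that has uniform interpolation, but whose uniform interpolants cannot be computed and have no computable size bound.

## 1 Introduction

A logic has the uniform interpolation property (UIP) if, among the consequences of a formula that avoid a given atom, there is always a strongest one. This strengthens the Craig interpolation property (CIP). The UIP holds for $\mathsf K$ and $\mathsf{GL}$ [6,22] and for $\mathsf T$ [1], and it fails for $\mathsf{S4}$ [7]. Kurahashi [11] introduced the uniform Lyndon interpolation property (ULIP), which also respects polarities. Following Pitts [19], proof theorists extract uniform interpolants from terminating proof search. Van der Giessen, Jalali and Kuznets [8] did so for $\mathsf{K5}$, as a step towards a general constructive method for modal logics.

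Two questions lie behind such a programme. Which logics have the property? And when a logic has it, can the interpolants be constructed?

For the first question there are two kinds of answer. Maksimova proved that at most 37 normal extensions of $\mathsf{S4}$ have the CIP and that the CIP is decidable above $\mathsf{S4}$ (see [5]). Santschi and Vooijs [20] recently settled the last open cases. On the other hand, continuum many extensions of $\mathsf{GL}$ have the CIP [13], and the CIP is undecidable there [3]. These constructions use variable-free formulas to tell the parts of a frame apart. So does Thomason's simulation of polymodal by unimodal logics [21], whose transfer properties were established by Kracht and Wolter [10]. In extensions of $\mathsf D$, and so of $\mathsf T$, every variable-free formula is equivalent to $\top$ or $\bot$. Infinitely many non-transitive logics with interpolation are known [9]. To our knowledge, it was not known whether uncountably many extensions of $\mathsf D$ or $\mathsf T$ have the CIP, or whether the CIP is decidable there.

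For the second question, recall that Craig interpolants in a decidable logic can be found by exhaustive search. Uniform interpolants have no such obvious test, because they must be compared with infinitely many consequences. Their size has been studied for many logics [4], but we know of no earlier decidable modal logic in which they exist and cannot be computed.

In this paper we show that both questions have negative answers already for reflexive unimodal logics. Continuum many extensions of $\mathsf T$ have the UIP (Theorem 17). No algorithm recognizes the CIP or the UIP from an axiom over $\mathsf T$ (Theorem 18). Finally, some finitely axiomatizable decidable extension of $\mathsf T$ has the UIP although its uniform interpolants are not computable (Theorem 20). Hence no constructive method can cover all decidable logics with the UIP.

The main tool is a simulation that needs no variable-free formulas (Theorem 15). Each world is replaced by a finite strongly connected graph above a common sink. A bisimulation either collapses this graph onto the sink or respects the role of each of its vertices. The simulation is then applied to logics of group actions.

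## 2 Preliminaries

Formulas are built from atoms using the Boolean connectives and finitely many diamonds $\Diamond_1,\dots,\Diamond_n$, with duals $\Box_k$. We put $\Diamond\varphi=\bigvee_k\Diamond_k\varphi$ and $\Diamond^{\le d}\varphi=\bigvee_{i\le d}\Diamond^i\varphi$. All logics are normal, and $\varphi\vdash_L\psi$ means $\varphi\to\psi\in L$. We write $\mathrm{var}(\varphi)$ for the atoms of $\varphi$, and $\mathrm{Lit}(\varphi)$ for the literals of its negation normal form. The valuation of a point is the set of atoms true there. MCS abbreviates "maximal consistent set", and $\mathrm{Th}(A)$ is the set of theories of the points in $A$. For standard facts we refer to [2].

A logic is *symmetric* if it contains $p\to\Box_k\Diamond p$ for all $k$. Then $\bigcup_kR_k$ is symmetric in its canonical model. Every tense logic is symmetric.

**Definition 1 (Interpolation).** $L$ has the *CIP* if $\varphi\vdash_L\psi$ implies $\varphi\vdash_L\theta\vdash_L\psi$ for some $\theta$ with $\mathrm{var}(\theta)\subseteq\mathrm{var}(\varphi)\cap\mathrm{var}(\psi)$. It has the *UIP* if for all $\varphi$ and $p$ there is a formula $\exists p\varphi$ such that

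1. $\mathrm{var}(\exists p\varphi)\subseteq\mathrm{var}(\varphi)\setminus\{p\}$,
2. $\varphi\vdash_L\exists p\varphi$, and
3. $\varphi\vdash_L\psi$ and $p\notin\mathrm{var}(\psi)$ imply $\exists p\varphi\vdash_L\psi$.

The *ULIP* is defined in the same way with a literal $\ell$ for $p$ and $\mathrm{Lit}$ for $\mathrm{var}$. A logic has the *effective UIP* if it is decidable, has the UIP, and $\exists p\varphi$ is computable from $\varphi$ and $p$.

The ULIP implies the UIP, by eliminating $p$ and then $\neg p$, and the UIP implies the CIP. We call decidability, the CIP, the UIP and the effective UIP *the four properties*. They make sense for any *system*, by which we mean a set of expressions with a preorder $\vdash$ and a computable map $\mathrm{var}$ to finite sets of atoms.

Two variants of a logic $L$ will be used. For a finite set $J$, the system $L[J]$ is $L$ written in atoms $p_j$ ($j\in J$), with $\mathrm{var}(p_j)=\{p\}$. The system $L[q]$ is $L$ with one extra atom $q$, with $\mathrm{var}(q)=\varnothing$. Both clearly inherit each of the four properties from $L$.

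**Definition 2 (Retracts).** A system $S$ is a *retract* of $S'$ if there are $\vdash$-monotone maps $\tau:S\to S'$ and $\rho:S'\to S$ that do not enlarge $\mathrm{var}$, such that $\rho\tau\varphi$ is equivalent to $\varphi$ for all $\varphi$.

**Lemma 3.** *The CIP and the UIP pass to retracts. If $\tau$ and $\rho$ are computable, so do decidability and the effective UIP.*

*Proof.* We have $\varphi\vdash\psi$ iff $\tau\varphi\vdash\tau\psi$. If $\theta$ interpolates between $\tau\varphi$ and $\tau\psi$, then $\rho\theta$ interpolates between $\varphi$ and $\psi$. For $\exists p\varphi$ take $\rho(\exists p\,\tau\varphi)$. ∎

**Definition 4 (Faithfulness).** A map $L\mapsto L'$ on a class of logics is *faithful* if

- (F1) each of the four properties holds for $L$ iff it holds for $L'$;
- (F2) for some $\tau$ independent of $L$, we have $\varphi\vdash_L\psi$ iff $\tau\varphi\vdash_{L'}\tau\psi$;
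- (F3) a finite axiomatization of $L'$ is computable from one of $L$.

Faithful maps compose, and they are injective by (F2). A *compound modality* is built from diamonds and the identity by composition and disjunction.

**Lemma 5 (Change of primitives).** *Fix compound modalities $\blacklozenge_1,\dots,\blacklozenge_m$ and, for each primitive modality $O$, a formula $\omega_O(p)$ in the $\blacklozenge_i$ and the single atom $p$. For a logic $L$ containing all $Op\leftrightarrow\omega_O(p)$, let $L'$ consist of the $\blacklozenge$-formulas whose unfolding lies in $L$. Then $L\mapsto L'$ is faithful.*

*Proof.* Unfolding, and translating by the $\omega_O$, make $L$ and $L'$ retracts of each other. To axiomatize $L'$, take the translations of the axioms of $L$ and of the normality laws for each $O$. Add the equivalence of each $\blacklozenge_ip$ with the translation of its unfolding. ∎

**Definition 6 (One-step system).** Let $S$ be $L$ or $L[J]$. Let $C$ be a finite set of *slots*, each declared a *single slot* or a *set slot*. The expressions of $\mathcal O(S)$ are the Boolean combinations of $p$, $\bigcirc p$ and $\langle i\rangle\varphi$, where $p$ is an atom, $i\in C$, and $\varphi$ is a formula of $S$.

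A *structure* $(u,c,(A_i)_{i\in C})$ consists of valuations $u,c$ and sets $A_i$ of $S$-MCSs, where $A_i$ is a singleton for each single slot. It satisfies $p$ iff $p\in u$, satisfies $\bigcirc p$ iff $p\in c$, and satisfies $\langle i\rangle\varphi$ iff some member of $A_i$ contains $\varphi$. The relation $\vdash$ is consequence over all structures.

The next lemma is the familiar induction step in the proof of the UIP for $\mathsf K$ (cf. [6,22]). It is proved in the Appendix.

**Lemma 7.** *$\mathcal O(S)$ inherits each of the four properties from $S$.*

For a finite set $P$ of atoms, which will be clear from the context, and $e\subseteq P$, we write $\zeta_e=\bigwedge_{p\in e}\bigcirc p\wedge\bigwedge_{p\in P\setminus e}\neg{\bigcirc}p$.

## 3 Pointed Logics

**Definition 8 (Pointed logics).** Let each of $\Diamond_1,\dots,\Diamond_n$ be declared *functional* or *relational*, and add a modality $\bigcirc$. A *pointed frame* has a distinguished point $z$, its *zero*, with $R_k(z)=\{z\}$ for all $k$. Each functional $R_k$ is a total function, and each relational $R_k$ has $z\in R_k(x)$ for all $x$. The formula $\bigcirc\varphi$ holds at a point iff $\varphi$ holds at $z$.

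A *pointed logic* contains
$${\bigcirc}\neg p\leftrightarrow\neg{\bigcirc}p,\quad {\bigcirc}{\bigcirc}p\leftrightarrow{\bigcirc}p,\quad \Diamond_k{\bigcirc}p\leftrightarrow{\bigcirc}p,\quad {\bigcirc}\Diamond_kp\leftrightarrow{\bigcirc}p,$$
as well as $\Diamond_k\neg p\leftrightarrow\neg\Diamond_kp$ for functional $k$, and ${\bigcirc}p\to\Diamond_kp$ for relational $k$. For a pointed logic $\Lambda$, a *$\Lambda$-model* is a model on a pointed frame in which all theorems of $\Lambda$ hold everywhere.

For a $\Lambda$-MCS $x$, let $z(x)=\{\varphi:\bigcirc\varphi\in x\}$. By the axioms, $z(x)$ is an MCS with $z(z(x))=z(x)$. It is its own unique $R_k$-successor, and so it is determined by its atoms. Moreover $xR_ky$ implies $z(x)=z(y)$. Hence the MCSs with a given zero form a $\Lambda$-model, which we call a *canonical pointed model*.

We now turn a symmetric logic $L$ into a pointed logic with relational modalities. An *$L$-model* is a possibly empty Kripke model in which $\bigcup_kR_k$ is symmetric and all theorems of $L$ hold everywhere.

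**Definition 9 (Cones).** A *cone* over an $L$-model $M$ is given by valuations $u,c$ and sets $B_1,\dots,B_n\subseteq M$. It consists of $M$, a zero with valuation $c$, and a *root* with valuation $u$. The $R_k$-successors of the root in $M$ are the points of $B_k$, and every point sees the zero by every $R_k$. Let $L^\circ$ be the set of formulas true at the roots of all cones.

Let $\chi(c)\in\{\top,\bot\}$ be the value of $\chi$ at a zero with valuation $c$. Define an $L$-formula $\chi^c$ by commuting with the Booleans and putting
$$p^c=p,\qquad(\bigcirc\chi)^c=\chi(c),\qquad(\Diamond_k\chi)^c=\Diamond_k\chi^c\vee\chi(c).$$
Then $\chi$ holds at $x\in M$ in the cone iff $M,x\vDash\chi^c$. So $L^\circ$ is closed under substitution. Every point of a cone is bisimilar to the root of a cone over the same $M$, so $L^\circ$ is closed under necessitation. Thus $L^\circ$ is a pointed logic.

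Conversely, let $\chi$ be an $L$-formula of modal depth $d$ and let $\eta$ be a pointed formula. Put $[\![\chi]\!]_\eta=\eta\wedge\chi'$, where $\chi'$ results from $\chi$ by recursively replacing each $\Diamond_k\beta$ with $\Diamond_k(\Diamond^{\le d}\eta\wedge\beta)$. Consider a pointed model and a set $M$ of non-zero points such that $M\cup\{z\}$ is closed under successors and $\bigcup_kR_k$ is symmetric on $M$. If $\eta$ is false at $z$, then for $x\in M$,
$$x\vDash[\![\chi]\!]_\eta\quad\text{iff}\quad x\vDash\eta\ \text{ and }\ M,x\vDash\chi. \tag{1}$$
Indeed, $\Diamond^{\le d}\eta$ is false at $z$. If $x\vDash\eta$, then by symmetry it is true at all points of $M$ within distance $d$ of $x$. We abbreviate $q\wedge\neg{\bigcirc}q$ by $\eta(q)$.

**Theorem 10.** *The map $L\mapsto L^\circ$ is faithful on symmetric logics.*

*Proof.* Condition (F3) is proved in the Appendix. By Lemmas 3 and 7, conditions (F1) and (F2) follow from two retractions.

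**$L$ is a retract of $L^\circ[q]$.** Put $\tau\varphi=\Diamond_1[\![\varphi]\!]_{\eta(q)}$. By (1), $\tau\varphi$ holds at the root iff some $x\in B_1$ satisfies $\eta(q)$ and $M,x\vDash\varphi$. Hence $\tau$ is monotone.

Let $\rho$ commute with the Booleans and send all atoms to $\bot$, and put
$$\rho(\bigcirc\chi)=\chi(\varnothing),\qquad\rho(\Diamond_k\chi)=\chi^\varnothing[\top/q]\vee\chi(\varnothing).$$
Given $M$ and $x\in M$, make $q$ true throughout $M$, and form the cone with $u=c=\varnothing$ and all $B_k=\{x\}$. Its root satisfies $\theta$ iff $M,x\vDash\rho\theta$. So $\rho$ is monotone, and $\rho\tau\varphi$ is equivalent to $\varphi$.

**$L^\circ$ is a retract of $\mathcal O(L)$ with set slots $1,\dots,n$.** To a cone associate the structure $\mathfrak s=(u,c,(\mathrm{Th}(B_k))_k)$. Every structure arises in this way from a cone over the canonical model.

Put $\tau\psi=\bigvee_{e\subseteq\mathrm{var}(\psi)}(\zeta_e\wedge\psi_e)$. Here $\psi_e$ results from $\psi$ by replacing its outermost modal subformulas: $\bigcirc\chi$ by $\chi(e)$, and $\Diamond_k\chi$ by $\chi(e)\vee\langle k\rangle\chi^e$. The root satisfies $\psi$ iff $\mathfrak s\vDash\tau\psi$, so $\tau$ is monotone.

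Let $\Delta_c$ be the set of theories of points of those $L$-models in which every point has valuation $c$. Let $\mathfrak s^+$ result from $\mathfrak s$ by adding $\Delta_c$ to every slot. A member of $\Delta_c$ contains $\chi^c$ iff $\chi(c)=\top$. Hence $\mathfrak s$ and $\mathfrak s^+$ agree on all $\tau\psi$. It therefore suffices to define $\rho$ so that the root satisfies $\rho\theta$ iff $\mathfrak s^+\vDash\theta$.

Let $\rho$ fix $p$ and $\bigcirc p$ and commute with the Booleans. Put $\rho(\langle k\rangle\chi)=\bigvee_{e\subseteq\mathrm{var}(\chi)}(\zeta_e\wedge\rho_e)$, where $\rho_e$ is defined as follows. Substitute $\top$ in $\chi$ for the atoms in $e$, and $\bot$ for the others. In checking the two cases we assume $e=c\cap\mathrm{var}(\chi)$.

- If the result is $L$-consistent, put $\rho_e=\top$. This is correct because some member of $\Delta_c$ contains $\chi$.
- Otherwise put $\rho_e=\Diamond_k[\![\chi]\!]_\eta$, where $d$ is the depth of $\chi$ and $\eta=\Diamond^{\le d}\bigvee_{p\in\mathrm{var}(\chi)}\neg(p\leftrightarrow\bigcirc p)$. Now no member of $\Delta_c$ contains $\chi$. Any $x$ with $M,x\vDash\chi$ has, within distance $d$, a point that differs from $c$ on $\mathrm{var}(\chi)$, and so $x\vDash\eta$. By (1), $\rho_e$ holds at the root iff $M,x\vDash\chi$ for some $x\in B_k$.

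This last $\rho$ is computable whenever $L$ is decidable, which is all that Lemma 3 needs. The other three maps are always computable. ∎

## 4 Reflexive Simulation

We describe a general construction on pointed logics and then apply it twice. Let $Z$ denote the function that sends each point to the zero.

**Definition 11 (Gadgets).** A *gadget* $\mathfrak g$ consists of the following data.

- A finite set $J$ of *sorts*, with a *home sort* $h\in J$.
- A finite set $C$ of slots, containing a single slot $0$. All slots are single, except possibly one set slot $*$.
- *Terms* $T_{ij}$ for $i\in C$ and $j\in J$, with $T_{0h}=\mathrm{id}$. For a single slot $i$, the term $T_{ij}$ is $\mathrm{id}$, $Z$, or a functional $R_k$. The term $T_{*j}$ is a union of relations among $\mathrm{id},Z,R_1,\dots,R_n$ that includes every $T_{ij}$.

A *profile* in a pointed frame $X$ is a family $(A_i)_{i\in C}$ of subsets of $X$ such that $A_i$ is a singleton for single $i$, and $A_i\subseteq A_*$ for all $i$ if $*\in C$.

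Let $\Lambda$ be a pointed logic. Let $X$ be a $\Lambda[J]$-model in which the value of $p_j$ at the zero does not depend on $j$. A *$\mathfrak g$-model* over $X$ has two kinds of vertices.

- The *inner* vertices are the pairs $(x,j)\in X\times J$, where all $(z,j)$ are identified with one vertex $z$. The vertex $(x,j)$ satisfies $p$ iff $x\vDash p_j$. Its profile is $A_i(x,j)=T_{ij}(x)$.
- The *root* has an arbitrary valuation and an arbitrary profile.

Write $x_0(v)$ for the element of $A_0(v)$. The model interprets $\bigcirc$ by the vertex $z$, and it interprets diamonds $E_i$, $F_j$, $D_k$ by the successor sets
$$E_i(v)=A_i(v)\times\{h\},\qquad F_j(v)=\{(x_0(v),j)\},\qquad D_k(v)=R_k(x_0(v))\times\{h\}.$$
Let $\Lambda^{\mathfrak g}$ be the set of formulas true at the roots of all $\mathfrak g$-models.

There are translations in both directions. Reading each term as a compound modality, define $\Lambda[J]$-formulas $\psi^j$ by commuting with the Booleans and putting $p^j=p_j$ and
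$$(E_i\chi)^j=T_{ij}\chi^h,\quad(F_l\chi)^j=T_{0j}\chi^l,\quad(D_k\chi)^j=T_{0j}\Diamond_k\chi^h,\quad(\bigcirc\chi)^j=\bigcirc\chi^h.$$
Conversely, obtain $\widehat\varphi$ from a $\Lambda[J]$-formula $\varphi$ by replacing $p_j$ with $F_jp$ and $\Diamond_k$ with $D_k$. Induction on formulas, using $T_{0h}=\mathrm{id}$ in the second case, gives
$$(x,j)\vDash\psi\ \text{ iff }\ x\vDash\psi^j,\qquad\qquad v\vDash\widehat\varphi\ \text{ iff }\ x_0(v)\vDash\varphi. \tag{2}$$
By (2), $\Lambda^{\mathfrak g}$ is closed under substitution. It is closed under necessitation because an inner vertex is bisimilar to a root with the same valuation and profile.

**Theorem 12.** *For each gadget $\mathfrak g$, the map $\Lambda\mapsto\Lambda^{\mathfrak g}$ is faithful on pointed logics.*

*Proof.* Again (F3) is proved in the Appendix, and we give two computable retractions.

**$\Lambda$ is a retract of $\Lambda^{\mathfrak g}$.** To obtain $\tau\varphi$, replace each $p$ in $\varphi$ by $p_h$ and apply the hat translation. To obtain $\rho\psi$, replace each $p_j$ in $\psi^h$ by $p$. Any $\Lambda$-model yields a $\mathfrak g$-model if every $p_j$ is interpreted as $p$. So the claim follows from (2).

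**$\Lambda^{\mathfrak g}$ is a retract of $\mathcal O(\Lambda[J])$ with slots $C$.** To a $\mathfrak g$-model associate the structure $\mathfrak s$ consisting of the valuations of the root and of $z$, and the sets $\mathrm{Th}(A_i)$ for the profile of the root. Let $\rho$ replace each $\langle i\rangle\varphi$ by $E_i\widehat\varphi$. The root satisfies $\rho\theta$ iff $\mathfrak s\vDash\theta$, so $\rho$ is monotone.

An arbitrary structure $(u,c,(A_i))$ can be repaired into a $\mathfrak g$-model in four steps.

1. Realize each member of each $A_i$ in its own $\Lambda[J]$-model.
2. In each of these models, complement every atom $p_j$ whose value at the zero differs from the value of $p$ in $c$.
3. Glue the models along their zeros.
4. If $*\in C$, add the points of all other slots to the slot $*$.

Give the root the valuation $u$ and the resulting profile. To express the repair, let $\varphi[e]$ result from $\varphi$ by substituting $p_j\leftrightarrow\bigcirc p_j$ for $p_j$ if $p\in e$, and the negation of this formula otherwise. Put $\tau\psi=\bigvee_{e\subseteq\mathrm{var}(\psi)}(\zeta_e\wedge\psi_e)$, where $\psi_e$ results from $\psi$ by replacing its outermost modal subformulas:

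- $E_i\chi$ by $\langle i\rangle(\chi^h[e])$ for single $i$;
- $E_*\chi$ by $\bigvee_{i\in C}\langle i\rangle(\chi^h[e])$;
- $O\chi$ by $\langle0\rangle((O\chi)^h[e])$ for $O$ among $F_j,D_k,\bigcirc$.

A structure satisfies $\tau\psi$ iff the root of its repair satisfies $\psi$. Hence $\tau$ is monotone. If the structure is associated with a $\mathfrak g$-model, steps 2 and 4 change nothing. Hence $\rho\tau\psi$ is equivalent to $\psi$. ∎

Call a pointed logic *tame* if it contains $p\to\Diamond_kp$ for every relational $k$.

**Lemma 13.** *There is a faithful map from pointed logics with only relational modalities to tame pointed logics.*

*Proof.* Let $\mathfrak g_1$ have $J=C=\{0,1\}$ and $h=0$, with $T_{ij}=\mathrm{id}$ if $i=j$ and $T_{ij}=Z$ otherwise. Put $S_kp=p\vee E_1D_kp$. Evaluating $F_1S_kE_0p$ at a vertex gives $\bigcirc p\vee D_kp$. Since $R_k$ is relational, this is equivalent to $D_kp$.

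By Lemma 5 we may therefore take $E_0,E_1,F_0,F_1,S_1,\dots,S_n,\bigcirc$ as primitives. The first four are functions fixing $z$. Each $S_k$ is reflexive, has $z\in S_k(v)$ for all $v$, and has $S_k(z)=\{z\}$. So the resulting logic is pointed and tame. ∎

Now let $\Lambda$ be tame, with modalities $\Diamond_1,\dots,\Diamond_n,\bigcirc$. Closing the relational $R_k$ of a $\Lambda$-model under reflexivity does not affect truth, so we assume that they are reflexive.

We define a second gadget $\mathfrak g_2$. Let $r=\max(n,5)$ and
$$C=\{0,\dots,r,s,*\},\qquad J=\{a_i,b_i:i\in C\},\qquad h=a_0.$$
Assign a set $N(j)\subseteq\{0,\dots,r\}$ to each sort. Put $N(a_0)=\{0,\dots,r\}$ and $N(a_i)=\{i-1\}$ for $1\le i\le r$. Give the other $r+5$ sorts pairwise distinct supersets of $\{0,2\}$. This is possible because $2^{r-1}\ge r+5$. The terms are given in Table 1.

| Sort $j$ | $T_{ij}$ for $0\le i\le r$ | $T_{sj}$ | $T_{*j}$ |
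|---|---|---|---|
| $a_0$ | $\mathrm{id}$ | $\mathrm{id}$ | $\mathrm{id}$ |
| $b_k$ with $1\le k\le n$ | $\mathrm{id}$ if $i\in N(j)$, else $Z$ | $R_k$ if functional, else $Z$ | $\mathrm{id}\cup Z\cup R_k$ |
| all others | $\mathrm{id}$ if $i\in N(j)$, else $Z$ | $Z$ | $\mathrm{id}\cup Z$ |

*Table 1. The terms of $\mathfrak g_2$.*

Consider the compound modality
$$\blacklozenge p=p\vee\bigvee_{i\in C}E_i(F_{a_i}p\vee F_{b_i}p).$$
Under its relation $R$, a vertex $v$ sees itself and the vertices $(x,a_i)$ and $(x,b_i)$ for $i\in C$ and $x\in A_i(v)$. The next lemma shows that this one reflexive relation determines all the others. Its proof uses only the shape of the frames, not the logic $\Lambda$.

**Lemma 14.** *Between $\mathfrak g_2$-models, $R$-bisimilarity $\sim$ is a bisimulation for $E_i$, $F_j$, $D_k$ and $\bigcirc$.*

*Proof.* "Successor" refers to $R$ throughout. Call a vertex *dead* if all vertices reachable from it have the same valuation, and *live* otherwise. This distinction is invariant under $\sim$.

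Every vertex sees some $(x,a_*)$, which sees $z$. So the dead vertices are exactly those bisimilar to the zero of their model. In particular, if $v\sim v'$, then the two zeros are bisimilar: a vertex reachable from $v'$ is bisimilar to the zero reachable from $v$, and is therefore dead.

From $(x,j)$, following the sets $N$, one reaches $(x,a_0)$, which sees every $(x,j')$. So the vertices over $x$ are all live or all dead, and we call $x$ live or dead accordingly. Write $x\approx x'$ if $(x,j)\sim(x',j)$ for all $j$. When the zeros are bisimilar, any two dead worlds are $\approx$-related.

**Claim 1.** *Bisimilar live inner vertices have the same sort.*

Let $v=(x,j)$ be live. All its successors are inner. For $0\le i\le r$, it has a live successor of sort $a_i$ iff $i\in N(j)$ or $j=a_i$. Put $U=\{a_2,\dots,a_r\}$. Each of the following conditions is invariant under $\sim$ among live inner vertices, given that the earlier ones are.

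1. $j=a_0$ iff $v$ has no dead successor.
2. $j\in U$ iff $v$ has no live successor of sort $a_0$.
3. $j=a_1$ iff $v$ has no live successor with sort in $U$. Indeed, sorts in $U$ see themselves, and the sorts outside $U\cup\{a_1\}$ have $2\in N(j)$.
4. For $i=2,\dots,r$ in turn: $j=a_i$ iff $j\in U\setminus\{a_{i-1}\}$ and $v$ has a live successor of sort $a_{i-1}$.

Any remaining sort $j$ is determined by $N(j)$, which is the set of $i\le r$ such that $v$ has a live successor of sort $a_i$.

**Claim 2.** *If $(x,j)\sim(x',j)$ for some $j$, then $x\approx x'$.*

The dead case is clear, so let $x$ be live. For $i\in N(j)$, the only live successor of $(x',j)$ of sort $a_i$ is $(x',a_i)$. By Claim 1, $(x,a_i)\sim(x',a_i)$. Iterating gives $(x,a_0)\sim(x',a_0)$. These two vertices have exactly one successor of each sort, namely the one over $x$ or $x'$. So $x\approx x'$ by Claim 1.

**Claim 3.** *If $v\sim v'$ and $x\in A_i(v)$, then $x\approx x'$ for some $x'\in A_i(v')$.*

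Suppose first that $x$ is live. The successors $(x,a_i)$ and $(x,b_i)$ of $v$ are not bisimilar to each other. So one of them is not bisimilar to $v'$, and it must be matched by a successor of $v'$ other than $v'$. That successor is a live inner vertex of the same sort, so it lies over some $x'\in A_i(v')$. Claim 2 gives $x\approx x'$.

Now suppose that $x$ is dead. It suffices to find a dead world in $A_i(v')$. If $i$ is single and the element of $A_i(v')$ were live, then the live case, with $v$ and $v'$ exchanged, would make $x$ live. If $i=*$, then $v$, and hence $v'$, has a dead successor. If that successor is $v'$ itself, all successors of $v'$ are dead. In either case some $A_l(v')$ contains a dead world, and $A_l(v')\subseteq A_*(v')$.

Claim 3 and its symmetric version prove the lemma for $E_i$ and $F_j$. The case of $\bigcirc$ was shown above. For $D_k$, let $x\approx x'$, so that $(x,b_k)\sim(x',b_k)$. If $R_k$ is functional, then $R_k(x)=A_s(x,b_k)$. If it is relational, then $R_k(x)$ contains $x$ and $z$, so $R_k(x)=A_*(x,b_k)$. By Claim 3, $\approx$ satisfies forth and back for $R_k$. Apply this to $x_0(v)\approx x_0(v')$. ∎

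**Theorem 15 (Simulation).** *For every $n$ there is a faithful map $L\mapsto L^\sharp$ from the symmetric $n$-modal logics to the normal unimodal extensions of $\mathsf T$.*

*Proof.* Theorem 10 and Lemma 13 give a tame logic $\Lambda$, to which we apply Theorem 12 with $\mathfrak g_2$.

Consider all $\mathfrak g_2$-models for one atom $p$, over arbitrary pointed frames whose relational $R_k$ are reflexive. Such a model is described by a first-order structure consisting of the frame, the predicates $p_j$, the profile of the root, and its value of $p$. These structures form an elementary class, and the $\mathfrak g_2$-model is first-order interpretable in the structure.

Let $O$ be one of $E_i,F_j,D_k,\bigcirc$. We argue as in van Benthem's theorem [2, Sect. 2.6]. Suppose that $Op$ is not equivalent at all roots to any $\blacklozenge$-formula in $p$. By compactness, there are two roots that satisfy the same $\blacklozenge$-formulas and disagree on $Op$. We may take both structures $\omega$-saturated. Then the roots are $R$-bisimilar, contradicting Lemma 14.

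So there are $\blacklozenge$-formulas $\omega_O(p)$, depending only on $n$, with $Op\leftrightarrow\omega_O(p)\in\Lambda^{\mathfrak g_2}$. Let $L^\sharp$ be the $\blacklozenge$-logic given by Lemma 5. It contains $p\to\blacklozenge p$. ∎

## 5 Uniform Interpolation above T

Let $\Gamma$ be a group with a finite generating set closed under inverses. A right $\Gamma$-set is a frame with one functional modality per generator. For a word $w$, the formula $\Diamond_w\varphi$ holds at $x$ iff $\varphi$ holds at $xw$.

The logic $L_\Gamma$ of all $\Gamma$-sets is symmetric. It is axiomatized by the functionality axioms and by $\Diamond_wp\leftrightarrow p$, where $w$ ranges over the defining relators and the products of a generator with its inverse. These are Sahlqvist axioms. Moreover, $\Diamond_wp\leftrightarrow p\in L_\Gamma$ iff $w=1$ in $\Gamma$.

We also consider $\Gamma$-sets with *marked* points. They have a further modality $\Diamond_{\mathsf m}$, whose relation is the identity on the marked points, and we write $\mathsf m$ for $\Diamond_{\mathsf m}\top$. Over these frames, every formula is effectively equivalent, without new literals, to a disjunction of *clauses*. A clause is a conjunction of formulas $\Diamond_w\lambda$, where $\lambda$ is a literal, $\mathsf m$, or $\neg\mathsf m$.

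**Lemma 16.** *Let $L$ be the logic of a class $\mathcal K$ of $\Gamma$-sets, possibly with marked points. Suppose that there are variable-free formulas $\varepsilon_w$, one for each word $w$, with the following properties.*

- *(E1) In every $X\in\mathcal K$, if $x\vDash\varepsilon_w$, then $xw=x$.*
- *(E2) For all $x\in X\in\mathcal K$, there are $y\in Y\in\mathcal K$ and a p-morphism $f:Y\to X$ with $f(y)=x$, such that $yw=y$ implies $y\vDash\varepsilon_w$ for every $w$.*

*Then $L$ has the ULIP. For a clause $\delta$, one obtains $\exists\ell\,\delta$ by deleting all conjuncts $\Diamond_u\ell$ and adding $\neg\varepsilon_{uv^{-1}}$ for each pair of conjuncts $\Diamond_u\ell$, $\Diamond_v\neg\ell$ of $\delta$.*

*Proof.* Call the resulting formula $\delta'$. It does not contain $\ell$ and has no new literals, and $\delta\vdash\delta'$ by (E1).

Suppose that $\delta\vdash\psi$, $\ell\notin\mathrm{Lit}(\psi)$ and $x\vDash\delta'$. Pull the valuation back to $Y$. By (E2), $yu\ne yv$ for every pair $\Diamond_u\ell$, $\Diamond_v\neg\ell$ in $\delta$. So making $\ell$ true at all these points $yu$, and at $yu$ for any other conjunct $\Diamond_u\ell$, makes $\delta$ true at $y$. Then $\psi$ is true at $y$. As $\ell\notin\mathrm{Lit}(\psi)$, it was true before the change, and so $x\vDash\psi$. Finally, $\exists\ell$ distributes over disjunctions. ∎

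In particular, every $L_\Gamma$ has the ULIP. Take $Y=\Gamma$, and let $\varepsilon_w$ be $\top$ if $w=1$ and $\bot$ otherwise.

**Theorem 17.** *Continuum many normal extensions of $\mathsf T$ have the UIP. Moreover, continuum many normal extensions of $\mathsf T\oplus(\Diamond^{28}p\to\Diamond^{27}p)$ have the CIP.*

*Proof.* The free group of rank two has continuum many normal subgroups [15]. Their quotients $\Gamma$ give distinct logics $L_\Gamma$ in the same four modalities. By Theorem 15, the logics $L_\Gamma^\sharp$ are distinct and have the UIP.

For the second claim, expand $L_\Gamma$ by a modality for an equivalence relation that contains the action. This logic $L$ is symmetric and canonical. A canonical logic whose frames are closed under bisimulation products has the CIP [14, Appendix B]. Here a bisimulation product is a bisimulation between two frames, viewed as a subframe of their direct product. In our case it is again a $\Gamma$-set with an equivalence relation containing the action. So $L$, and hence $L^\sharp$, has the CIP.

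It remains to bound distances. Truth at a root depends only on the associated structure, so at each stage we may work over canonical models. The axiom $\Diamond^{\le m+1}p\to\Diamond^{\le m}p$ is canonical, and it holds at a root if every vertex reachable from that root is reachable in at most $m$ steps.

- For cones over the canonical model of $L$, the bound $m=2$ works.
- In Lemma 13, a bound $m$ becomes $3m+2$. Take one $E_i$-step, then at most $m$ steps along some $D_k=F_1S_kE_0$ or $\bigcirc$, then one $F_j$-step.
- For $R$, a bound $m$ becomes $3m+3$. The root reaches $(x,a_0)$ through $(x,a_*)$ for each $x$ in its profile. An edge $xR_ky$ is traversed by $(x,a_0),(x,b_k),(y,a_*),(y,a_0)$, and the zero is reached in two steps. One last step fixes the sort.

The bounds are therefore $2$, $8$ and $27$. ∎

**Theorem 18.** *Given a formula $\varphi$, it is undecidable whether $\mathsf T\oplus\varphi$ has the CIP, and it is undecidable whether it has the UIP.*

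*Proof.* Let $G$ be a finitely presented group with unsolvable word problem (see [12]), and let $\Gamma=G\times G$. For a word $w$ over $G$, with copies $w_1,w_2$ in the two factors, put
$$L_w=L_\Gamma\oplus\bigl((p\leftrightarrow\Diamond_{w_1}p)\vee(q\leftrightarrow\Diamond_{w_2}q)\bigr).$$
If $w=1$, then $L_w=L_\Gamma$ has the UIP.

If $w\ne1$, let one factor act on $G$ by right multiplication and the other act trivially. The two resulting frames validate $L_w$, and each disjunct fails in one of them. Variable-free formulas are equivalent to $\top$ or $\bot$ in $L_w$. So $\neg(p\leftrightarrow\Diamond_{w_1}p)\vdash q\leftrightarrow\Diamond_{w_2}q$ has no interpolant.

By Theorem 15 we can compute from $w$ an axiom for $L_w^\sharp$. This logic has the UIP if $w=1$ and lacks the CIP otherwise. ∎

For the last result we use a theorem of Olshanskii and Sapir [17,18] (see also [16, Sect. 8]): *there are a finitely presented group $G$ with solvable word problem and an element $t\in G$ such that membership in $\langle t\rangle$ is undecidable.* Such a $t$ necessarily has infinite order.

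Let $\Gamma$ be the free product $G*\langle b\rangle$, with $\langle b\rangle$ infinite cyclic. Let $\mathcal K$ be the class of $\Gamma$-sets with marked points in which $xbt=xtb$ for every marked $x$. Its logic $L_*$ is symmetric. By Sahlqvist's theorem, it is axiomatized by the axioms of $L_\Gamma$ together with
$$\Diamond_{\mathsf m}p\to p\qquad\text{and}\qquad\mathsf m\wedge\Diamond_{bt}p\to\Diamond_{tb}p.$$

**Lemma 19.** *The finitely axiomatizable logic $L_*$ is decidable and has the ULIP, but it does not have the effective UIP.*

*Proof.* **Decidability.** Put $a=btb^{-1}t^{-1}$, so that marked points are fixed by $a$. Given a clause $\delta$, let $H$ be the subgroup generated by the elements $waw^{-1}$ for which $\Diamond_w\mathsf m$ is a conjunct of $\delta$. Then $\delta$ is satisfiable iff it has no conjuncts $\Diamond_u\lambda$ and $\Diamond_v\neg\lambda$ with $Hu=Hv$. This condition is necessary because $H$ fixes any point that satisfies $\delta$. It is sufficient because the right cosets of $H$ form a frame in $\mathcal K$ when exactly the cosets $Hw$ just mentioned are marked.

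The group $H$ lies in the kernel of the projection $\Gamma\to G$, and this kernel is free on $\{gbg^{-1}:g\in G\}$. Using the word problem of $G$, we can test whether $uv^{-1}$ lies in the kernel and rewrite it in this basis. Membership in finitely generated subgroups of free groups is decidable [12, Ch. I]. So $Hu=Hv$ is decidable.

**The formulas $\varepsilon_w$.** For $m\in\mathbb Z$, let $\mu_m$ be the conjunction of the formulas $\Diamond_{t^i}\mathsf m$ with $\min(0,m)\le i<\max(0,m)$. Induction on $|m|$ shows that
$$x\vDash\mu_m\quad\text{implies}\quad xbt^m=xt^mb. \tag{3}$$
Read a word as $w=g_0b^{\pm1}g_1\cdots b^{\pm1}g_l$ with $g_i\in G$. We define $\varepsilon_w$ by recursion on $l$, following the pattern of Britton's lemma [12, Ch. IV]. If $l=0$, let $\varepsilon_w$ be $\top$ if $g_0=1$ and $\bot$ otherwise. If $l>0$, let $\varepsilon_w$ be the disjunction of

- $\Diamond_u\mu_m\wedge\varepsilon_{ut^mv}$ for each factorization $w=u\cdot bt^mb^{-1}\cdot v$, and
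- $\Diamond_{ub^{-1}}\mu_m\wedge\varepsilon_{ut^mv}$ for each factorization $w=u\cdot b^{-1}t^mb\cdot v$.

Here $t^m$ must equal one of the $g_i$. The disjunction is finite because $t$ has infinite order. Condition (E1) follows from (3).

**Condition (E2).** Let $x\in X\in\mathcal K$. A *sheet* is a copy of the right $G$-set $G$ together with a $G$-equivariant map $f$ to $X$. A point $y$ of a sheet is marked iff $f(y)$ is.

Say that $y$ and $yt^m$ lie in the same *forward run* if $f(y)\vDash\mu_m$. Say that they lie in the same *backward run* if $f(y)b^{-1}\vDash\mu_m$. Forward runs partition the sheet. So do backward runs, since $f(y)b^{-1}\vDash\mu_m$ implies $f(yt^m)b^{-1}=f(y)b^{-1}t^m$ by (3). If $y,y'$ are points of two sheets with $f(y')=f(y)b$, then $yt^m\mapsto y't^m$ is a bijection from the forward run of $y$ onto the backward run of $y'$. By (3), $f$ carries this bijection to the action of $b$.

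Start with one sheet containing a point $y_0$ with $f(y_0)=x$. Repeat the following two steps indefinitely.

- For each forward run on which $b$ is undefined, choose a point $y$ in it. Add a new sheet with a point $y'$ such that $f(y')=f(y)b$, and let $b$ act on the run by the bijection above.
- For each backward run not yet in the range of $b$, choose a point $y'$ in it. Add a new sheet with a point $y$ such that $f(y)=f(y')b^{-1}$, and use the same bijection.

In the limit $b$ is a permutation. We obtain a $\Gamma$-set $Y$ and a p-morphism $f:Y\to X$. If $y$ is marked, then $y$ and $yt$ lie in one forward run, so $ytb=ybt$. Hence $Y\in\mathcal K$. The sheets form a tree, each edge of which joins one forward run to one backward run.

Suppose that $y_0w=y_0$. If $l=0$, then $g_0=1$, since $G$ acts freely on each sheet. If $l>0$, then $w$ traces a closed walk in the tree. So two consecutive letters $b^{\pm1}$ cross the same edge in opposite directions. The element of $G$ between them joins two points of one run. It therefore equals some $t^m$, and the corresponding formula $\Diamond_u\mu_m$ or $\Diamond_{ub^{-1}}\mu_m$ holds at $y_0$. By (3), the shorter word $ut^mv$ also fixes $y_0$. Induction on $l$ gives $y_0\vDash\varepsilon_w$.

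Thus $L_*$ has the ULIP by Lemma 16.

**Non-effectiveness.** For a word $g$ over $G$, let
$$\varphi_g=\Diamond_{bg}p\wedge\Diamond_{gb}\neg p.$$
Eliminating both literals by Lemma 16 shows that $\exists p\varphi_g$ is equivalent to $\neg\varepsilon_{bgb^{-1}g^{-1}}$. This is $\top$ if $g\notin\langle t\rangle$, and it is $\neg\mu_m$ if $g=t^m$. The formula $\neg\mu_m$ fails in the one-point marked frame. Hence
$$\exists p\varphi_g\in L_*\quad\text{iff}\quad g\notin\langle t\rangle.$$
Since $L_*$ is decidable, an algorithm for uniform interpolants would decide membership in $\langle t\rangle$. ∎

**Theorem 20.** *There is a finitely axiomatizable, decidable normal extension of $\mathsf T$ that has the UIP, but for which no algorithm computes uniform interpolants. No computable function of $\varphi$ bounds the size of the smallest uniform interpolant $\exists p\varphi$ in this logic.*

*Proof.* Take $L_*^\sharp$, and apply Lemma 19 and Theorem 15. Given a computable size bound, we could compute $\exists p\varphi$ as the conjunction of all consequences of $\varphi$ within that bound whose atoms lie in $\mathrm{var}(\varphi)\setminus\{p\}$. ∎

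## 6 Conclusion

We gave a simulation of symmetric polymodal logics by reflexive unimodal logics that transfers Craig and uniform interpolation in both directions. It shows that Maksimova's finiteness and decidability theorems depend essentially on transitivity: both fail above $\mathsf T$, and hence above $\mathsf D$. It also separates the existence of uniform interpolants from their construction. In $L_*^\sharp$, theoremhood is decidable and Craig interpolants are computable, but uniform interpolants are not. A constructive method in the style of [8,19] must therefore use more than finite axiomatizability, decidability and the UIP itself.

The simulation is not claimed to preserve Lyndon interpolation, since the formulas $\omega_O$ need not be positive. Our non-effective example with the ULIP is the polymodal logic $L_*$. We also leave open the least $m$ for which continuum many extensions of $\mathsf T\oplus(\Diamond^{m+1}p\to\Diamond^mp)$ have the CIP. It lies between $2$ and $27$.

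## A Appendix

### Proof of Lemma 7

Write $[i]$ for $\neg\langle i\rangle\neg$. Every expression is effectively equivalent, without new atoms, to a disjunction of *cells*
$$\delta=\pi\wedge\bigwedge_{i\in C}\Bigl([i]\alpha_i\wedge\bigwedge_{\beta\in B_i}\langle i\rangle\beta\Bigr).$$
Here $\pi$ is propositional in the $p$ and $\bigcirc p$, and $B_i=\{\top\}$ for single slots. A cell is satisfiable iff $\pi$ is satisfiable and every $\alpha_i\wedge\beta$ with $\beta\in B_i$ is consistent. This gives decidability.

It also shows that the conjunction of two cells $\delta,\delta'$ is unsatisfiable iff one of the following holds:

- (a) $\pi\vdash\neg\pi'$;
- (b) $\alpha_i\wedge\beta\vdash\neg\alpha_i'$ for some $i$ and some $\beta\in B_i$;
- (c) $\alpha_i\vdash\neg(\alpha_i'\wedge\beta)$ for some $i$ and some $\beta\in B_i'$.

For the CIP, write the premise and the negated conclusion as disjunctions of cells. It suffices to interpolate each $\delta\vdash\neg\delta'$. If $\theta$ is an interpolant for the entailment in (a), (b) or (c), take $\theta$, $\langle i\rangle\theta$ or $[i]\theta$ respectively.

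For the UIP, distribute $\exists p$ over disjunctions and put
$$\exists p\,\delta=\exists p\,\pi\wedge\bigwedge_{i\in C}\Bigl([i]\exists p\,\alpha_i\wedge\bigwedge_{\beta\in B_i}\langle i\rangle\exists p(\alpha_i\wedge\beta)\Bigr),$$
where $\exists p\,\pi$ eliminates both $p$ and $\bigcirc p$ propositionally. Clearly $\delta\vdash\exists p\,\delta$. If $\delta\vdash\neg\delta'$ and $p\notin\mathrm{var}(\delta')$, then the entailment in (a), (b) or (c) remains true when $\exists p$ is applied to its left side. So $\exists p\,\delta\vdash\neg\delta'$. The construction is effective if $S$ has the effective UIP. ∎

### Proof of (F3) in Theorem 10

Let $\Lambda$ be the least pointed logic that contains, for all $k,l$ and all axioms $\alpha$ of $L$,
$$\Box_k\bigl(\eta(p)\to\Box_l(\eta(q)\to\Diamond p)\bigr), \tag{4}$$
$$\Box_k\bigl(\eta(q)\to[\![\alpha]\!]_{\eta(q)}\bigr), \tag{5}$$
where $q$ does not occur in $\alpha$. By symmetry and (1), these formulas hold at the roots of cones. So $\Lambda\subseteq L^\circ$.

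Conversely, let $w$ be a $\Lambda$-MCS and let $\mathcal N$ be its canonical pointed model. Let $M$ consist of the non-zero points of $\mathcal N$ that have an $R_k$-predecessor for some $k$. For each $x\in M$, choose a formula $\eta_x$ that is true at $x$ and false at $z$. We show that $M$ is an $L$-model.

**Symmetry.** Let $x,y\in M$ with $xR_ly$, and let $\theta\in x$. Substituting $\theta\wedge\eta_x$ for $p$ and $\eta_y$ for $q$ in (4) gives $\Diamond\theta\in y$. If $yR_mx$ failed for every $m$, there would be formulas $\theta_m\in x$ with $\Diamond_m\theta_m\notin y$. Taking $\theta=\bigwedge_m\theta_m$ gives a contradiction.

**Truth of $L$.** Call $V\subseteq M$ *local* if, for all $x\in M$ and all $d$, some formula evaluated in $\mathcal N$ defines $V$ on the ball of radius $d$ around $x$ in $M$. The truth sets of atoms are local, and local sets are closed under the Boolean operations. They are also closed under $\Diamond_k$ as computed in $M$. Indeed, if $\beta$ defines $V$ on the ball of radius $d+1$, then $\Diamond_k(\beta\wedge\Diamond^{\le d+1}\eta_x)$ defines $\Diamond_kV$ on the ball of radius $d$. So the local sets form a general frame.

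Take an axiom $\alpha$ of depth $d$, a valuation by local sets, and $x\in M$. In (5), substitute $\eta_x$ for $q$. For each atom of $\alpha$, substitute a formula that defines its value on the ball of radius $d$ around $x$. By (1), $\alpha$ holds at $x$. Thus the general frame validates $L$, and $M$ is an $L$-model.

Finally, $w$ is bisimilar to the root of the cone over $M$ that has the valuations of $w$ and $z$ and the sets $B_k=R_k(w)\setminus\{z\}$. Hence $L^\circ\subseteq w$. As $w$ was arbitrary, $L^\circ=\Lambda$. ∎

### Proof of (F3) in Theorem 12

Let $\Lambda'$ be the normal logic in $E_i,F_j,D_k,\bigcirc$ with the following axioms.

1. Functionality of $\bigcirc$, of all $F_j$, and of $E_i$ for single $i$. If $*\in C$, also $E_ip\to E_*p$.
2. $F_jOp\leftrightarrow\widehat{(Op)^j}$ for every modality $O$.
3. $E_0p\leftrightarrow F_hp$ and $E_ip\leftrightarrow E_iF_hp$, and $Op\leftrightarrow F_hOp$ for $O$ among $F_j,D_k,\bigcirc$.
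4. $E_i{\bigcirc}F_jp\leftrightarrow{\bigcirc}p$.
5. $\widehat\alpha$ for each axiom $\alpha$ of $\Lambda$, written in atoms of the form $p_h$.

All of these hold in $\mathfrak g$-models, so $\Lambda'\subseteq\Lambda^{\mathfrak g}$.

By axioms 1 and 2 and induction on $\psi$, the logic $\Lambda'$ proves $F_j\psi\leftrightarrow\widehat{\psi^j}$. Together with axiom 3, this makes every formula provably equivalent to a Boolean combination of atoms and formulas $E_i\widehat\varphi$.

Axioms 1 and 3 also give $F_h\widehat\varphi\leftrightarrow\widehat\varphi$. So axiom 5 yields the hat translation of every substitution instance of an axiom of $\Lambda$. Since $D_k$ and $\bigcirc$ are normal, $\widehat\varphi\in\Lambda'$ for every theorem $\varphi$ of $\Lambda[J]$.

Let $w$ be a $\Lambda'$-MCS. Let $A_i$ be the set of $\Lambda[J]$-MCSs $x$ such that $E_i\widehat\varphi\in w$ for all $\varphi\in x$. The set $\{\varphi:E_i\widehat\varphi\notin w\}$ is an ideal of the Lindenbaum algebra of $\Lambda[J]$. By the prime ideal theorem, $E_i\widehat\varphi\in w$ iff some $x\in A_i$ contains $\varphi$.

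By axiom 1, $A_i$ is a singleton for single $i$, and $A_i\subseteq A_*$ if $*\in C$. By axioms 1 and 4, every $x\in A_i$ satisfies $\bigcirc p_j\in x$ iff $\bigcirc p\in w$. So all these MCSs lie in one canonical pointed model, in which the value of $p_j$ at the zero does not depend on $j$.

Form the $\mathfrak g$-model over it whose root has the profile $(A_i)$ and the atoms of $w$. This root agrees with $w$ on atoms and on all $E_i\widehat\varphi$, and therefore on all formulas. Hence $\Lambda^{\mathfrak g}\subseteq w$, and so $\Lambda^{\mathfrak g}=\Lambda'$. ∎
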